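\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\OO}{\mathcal O}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Quantitative and conditional zero-free regions]{Quantitative and conditional zero-free regions for the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell=\log\log\abs t+6$. We prove that $\abs{\zeta(\sigma+it)}\ge1/(2000\ell)$ for $\abs t\ge3$ and $\sigma\ge1-1/(4\ell)$, and that $2000$ may be replaced by $9$ when $\sigma\ge1-1/(800\ell)$. This strengthens the explicit Korobov--Vinogradov theorem of Mossinghoff, Trudgian and Yang from non-vanishing to a lower bound of the best possible order. We also prove that the Lindel\"of hypothesis on average for certain Dirichlet series of sextic Gauss sums excludes all zeros with $\sigma>3/4$. We do not enlarge the best known unconditional zero-free half-plane.
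\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, and let $\zeta(s)$ be the Riemann zeta-function. Sharpening work of Ford \cite{Ford}, Mossinghoff, Trudgian and Yang \cite[Thm.~1.1]{MTY} showed that $\zeta(s)\ne0$ when
\begin{equation}\label{KV}
\sigma\ge1-\frac1{55.241(\log\abs t)^{2/3}(\log\log\abs t)^{1/3}},\qquad\abs t\ge3.
\end{equation}
The constant was lowered by Bellotti \cite{Bel}, and then to $51.34$ by Yang \cite{Yang}. In 2026 these regions were superseded by the theorem of OpenAI \cite{OAI} that
\begin{equation}\label{QRH}
\zeta(s)\ne0,\qquad\sigma>7/8.
\end{equation}
Refining that argument, Liu \cite{Liu} reached $0.874957\ldots$, and Xu and Sang \cite{XS} reached $0.8748867$.

This article falls short of a wider unconditional half-plane. We instead strengthen \eqref{KV} in two other ways. The first is quantitative.

\begin{theorem}\label{Main}
Let $\abs t\ge3$ and $\ell=\log\log\abs t+6$. Then
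\begin{align}
\abs{\zeta(\sigma+it)}&\ge\frac1{2000\ell}\qquad\text{if }\sigma\ge1-\frac1{4\ell},\label{wide}\\
\abs{\zeta(\sigma+it)}&\ge\frac1{9\ell}\qquad\text{if }\sigma\ge1-\frac1{800\ell}.\label{narrow}
\end{align}
\end{theorem}

The region in \eqref{wide} contains \eqref{KV}, and so does the region in \eqref{narrow} once $\abs t\ge\exp(1000)$. The order of these bounds cannot be improved, since
\[
\limsup_{t\to\infty}\frac1{\abs{\zeta(1+it)}\log\log t}\ge\frac{6e^\gamma}{\pi^2}=1.08\ldots
\]
by \cite[\S8.9]{Tit}. The unconditional explicit bounds known to us, such as those in \cite{Leong}, lose a power of $\log\abs t$. For explicit bounds under the Riemann hypothesis see \cite{CM}.

Theorem~\ref{Main} depends on \eqref{QRH}, and its proof uses the method of Littlewood and Selberg. It is classical that a zero-free half-plane gives a bound of this order. Our contribution here is only the explicit form, valid for all $\abs t\ge3$.

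Our second result is a conditional half-plane. Let $K=\mathbb Q(\sqrt{-3})$, with ring of integers $\OO$ and norm $N$. Call $n\in\OO$ \emph{primary} if $n\equiv1\pmod3$, and let $\tilde g(n)$ be the normalized cubic Gauss sum defined in Section~\ref{secGauss}. For a ray class character $\eta$ of $K$ and primary $m$, put
\begin{equation}\label{Gm}
G_m(z,\eta)=\sum_{n\text{ primary}}\frac{\mu(n)\eta(n)\tilde g(mn)}{N(n)^z},\qquad\Re z>1.
\end{equation}
Despite the M\"obius function, this is a twisted series of sextic Gauss sums, of the kind studied by Kubota; see \eqref{sextic}.

For $b\ge1/2$ and $\kappa\ge1$, we say that $\eta$ satisfies $\mathrm H(b,\kappa)$ if every $G_m(z,\eta)$ continues holomorphically to $\Re z>b$, and if for each $\varepsilon>0$ there is an $A$ such that
\begin{equation}\label{Hyp}
\sum_{N(m)\le M}\abs{G_m(z,\eta)}\ll_{\eta,\varepsilon}M^{\kappa+\varepsilon}(1+\abs z)^A,\qquad\Re z\ge b+\varepsilon,\quad M\ge1.
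\end{equation}
Thus $\mathrm H(1/2,1)$ is the Lindel\"of hypothesis on average over the level $m$, with any polynomial growth allowed in $z$. It is unproved.

Let $\mathcal X$ be the group of the nine characters of $(1+3\OO)/(1+9\OO)$. We regard them as ray class characters by evaluating them at primary generators.

\begin{theorem}\label{Main2}
Let $\nu$ be a ray class character of $K$, and suppose that $\nu\xi$ satisfies $\mathrm H(b,\kappa)$ for every $\xi\in\mathcal X$. Then $L(s,\nu)$ has no zeros with
\[
\sigma>b+\frac\kappa2-\frac14.
\]
In particular, if every $\xi\in\mathcal X$ satisfies $\mathrm H(1/2,1)$, then $\zeta(s)\ne0$ for $\sigma>3/4$.
\end{theorem}

The idea of absorbing $\mu$ into a Gauss sum in order to exclude zeros is due to OpenAI \cite{OAI,OAI2}, and Ji \cite{Ji} gave a quartic version. In \cite{OAI2} the M\"obius sum is placed in a family of sextic twists, and Poisson summation leads to cubic Gauss sums. We go from cubic sums to sextic sums, and use no family of $L$-functions. Instead, Patterson's evaluation \cite{Pat} of the residue of Kubota's cubic series gives an exact formula for $1/L(s,\nu)$ in terms of \eqref{Gm}. This formula, Lemma~\ref{lemFormula}, is unconditional.

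Section~\ref{secApp} records some consequences of the theorems. Section~\ref{secPre} states the results that we quote, and Section~\ref{secLem} proves our lemmas. Theorems~\ref{Main} and~\ref{Main2} are proved in Sections~\ref{secP1} and~\ref{secP2}. Section~\ref{secFuture} describes what remains open.

\section{Some immediate applications}\label{secApp}

We first check the comparison with \eqref{KV}. Put $u=\log\log\abs t$. If $\abs t\ge3$, then $u>0.094$ and $u^{1/3}>0.454$, so
\[
55.241e^{2u/3}u^{1/3}>25(1+2u/3)>4(u+6).
\]
Hence \eqref{wide} holds throughout \eqref{KV}. The quotient $e^{2u/3}u^{1/3}/(u+6)$ is increasing, and at $u=\log1000$ we have
\[
55.241e^{2u/3}u^{1/3}>10500>800(u+6).
\]
Hence \eqref{narrow} holds throughout \eqref{KV} for $\abs t\ge\exp(1000)$.

Next, let $\chi$ be a Dirichlet character, and let $\chi_{-3}$ be the non-principal character modulo $3$. Up to finitely many Euler factors, $L(s,\chi\circ N)=L(s,\chi)L(s,\chi\chi_{-3})$. So if $\mathrm H(1/2,1)$ holds for all ray class characters of $K$, then no Dirichlet $L$-function vanishes for $\sigma>3/4$. In that case the explicit formula gives
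\[
\pi(x)-\operatorname{li}(x)\ll x^{3/4}\log x.
\]

\section{Preliminaries}\label{secPre}

\subsection{Sums over primes and zeros}
By Mertens' first theorem and the estimates of Rosser and Schoenfeld \cite{RS},
\begin{gather}
\log v-2\le\sum_{p\le v}\frac{\log p}p\le\log v,\qquad v\ge1,\label{Mer1}\\
\prod_{p\le v}\Bigl(1-\frac1p\Bigr)^{-1}\le e^\gamma\log v\Bigl(1+\frac1{2\log^2v}\Bigr),\qquad v\ge286.\label{Mer3}
\end{gather}

We use Selberg's formula in the form given in \cite[\S13.2]{MV}. Let $x,y\ge2$. Put $\varpi(n)=1$ for $n\le x$, $\varpi(n)=\log(xy/n)/\log y$ for $x<n\le xy$, and $\varpi(n)=0$ for $n>xy$. Write $\Phi(z)=((xy)^z-x^z)/(z^2\log y)$. If $s$ is not a zero or pole of $\zeta$, then
\begin{equation}\label{Sel}
-\frac{\zeta'}\zeta(s)=\sum_n\frac{\Lambda(n)\varpi(n)}{n^s}-\Phi(1-s)+\sum_\rho\Phi(\rho-s)+\sum_{k\ge1}\Phi(-2k-s),
\end{equation}
where $\rho$ runs over the non-trivial zeros. The Hadamard product gives
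\begin{equation}\label{Had}
\sum_\rho\Re\frac1{s-\rho}=\Re\Bigl\{\frac{\zeta'}\zeta(s)+\frac1{s-1}+\frac12\frac{\Gamma'}\Gamma\Bigl(\frac s2+1\Bigr)\Bigr\}-\frac{\log\pi}2.
\end{equation}
By Binet's integral, $\abs{\Gamma'(z)/\Gamma(z)-\log z}\le1/\Re z$ for $\Re z>0$.

\subsection{Gauss sums}\label{secGauss}
Variables in $\OO$ are primary, except when they run over residue classes. With the cubic residue symbol and $\check e(z)=\exp(2\pi i(z+\bar z))$, set
\[
g(r,c)=\sum_{v\bmod c}\leg vc\check e\Bigl(\frac{rv}c\Bigr),\qquad\tilde g(c)=\frac{g(1,c)}{N(c)^{1/2}}.
\]
We use cubic reciprocity and the following standard facts \cite{HBP}. We have $\abs{\tilde g(c)}=\mu^2(c)$, and
\begin{align}
g(r,c)&=\overline{\leg rc}g(1,c)&&\text{if }(r,c)=1,\label{g1}\\
g(r,cc')&=\leg c{c'}\leg{c'}cg(r,c)g(r,c')&&\text{if }(c,c')=1,\label{g2}\\
\tilde g(cc')&=\overline{\leg c{c'}}\tilde g(c)\tilde g(c').\label{g3}
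\end{align}

For squarefree $n$ prime to $6$, let $\gamma_{-1}(n)$ be the normalized Gauss sum of the conjugate sextic symbol modulo $n$. The Gauss--Jacobi relations give
\begin{equation}\label{sextic}
\mu(n)\tilde g(n)=\epsilon(n)\frac n{\abs n}\gamma_{-1}(n),
\end{equation}
where $\epsilon(n)$ has modulus $1$ and is periodic to a fixed modulus; see \cite[\S2]{OAI2}. We use \eqref{sextic} only to interpret \eqref{Gm}. It plays no part in the proofs.

\subsection{Kubota's cubic series}
For $\psi\in\mathcal X$, primary $r$ and $\sigma>3/2$, define
\begin{gather*}
D(r,s,\psi)=\sum_c\frac{\psi(c)g(r,c)}{N(c)^s},\qquad D^*(r,s,\psi)=C(s)D(r,s,\psi),\\
C(s)=(2\pi)^{-2s}\Gamma(s-\tfrac13)\Gamma(s-\tfrac23)\zeta_K(3s-2).
\end{gather*}
The following is due to Kubota and Patterson; see \cite{BB,HBP,Pat}. The function $D^*(r,s,\psi)$ continues meromorphically to $\mathbb C$, with at most simple poles at $2/3$ and $4/3$ and no others. Away from these points it is bounded in vertical strips. It satisfies
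\begin{equation}\label{FE}
D^*(r,2-s,1)=N(r)^{s-1}\sum_{\psi\in\mathcal X}P_\psi(r,s)D^*(r,s,\psi),
\end{equation}
where $P_\psi(r,s)$ is an exponential polynomial in $s$, bounded in vertical strips, that depends on $r$ only modulo $9$. Finally, there is an absolute constant $c_0\ne0$ such that
\begin{equation}\label{Res}
\operatorname*{Res}_{s=4/3}D(r,s,1)=c_0\,\overline{\tilde g(r)}\,N(r)^{-1/6}
\end{equation}
for every squarefree primary $r$.

\section{Required lemmas}\label{secLem}

The first two lemmas concern Theorem~\ref{Main}. By conjugation we may assume that $t\ge3$, and we note that $\ell>6$. For $0<a\le2$, put
\[
\sigma_0=1-\frac a{8\ell},\qquad x=e^{8(\ell-1)},\qquad y=e^8,\qquad X=xy=e^{8\ell}.
\]
Then $\sigma_0-7/8\ge1/12$ and $X^{1-\sigma_0}=e^a$.

\begin{lemma}\label{lemApprox}
Let $q=3e^{a-5}$. For $\sigma\ge\sigma_0$,
\[
\Bigl|\log\zeta(s)-\sum_{n\ge2}\frac{\Lambda(n)\varpi(n)}{n^s\log n}\Bigr|\le
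E(a):=\frac{q\bigl(49e^a/\log3+1/2\bigr)+e^a/35}{40(1-q/\log3)}.
\]
\end{lemma}

\begin{proof}
Let $s_0=\sigma_0+it$ and $R=\sum_\rho\Re\,(s_0-\rho)^{-1}$. By \eqref{QRH}, for $\sigma\ge\sigma_0$ we have
\[
\sum_\rho\frac1{\abs{s-\rho}^2}\le\sum_\rho\frac1{\abs{s_0-\rho}^2}\le12R.
\]
Since $x^{7/8-\sigma_0}\le e^{a+1-\ell}=e^{a-5}/\log t$, it follows that
\[
\sum_\rho\abs{\Phi(\rho-s)}\le3x^{7/8-\sigma}R\le\frac{qR}{\log t}\,x^{\sigma_0-\sigma}.
\]
Also $\abs{\Phi(1-s)}\le e^ax^{\sigma_0-\sigma}/36$, and the last sum in \eqref{Sel} is at most $x^{-2}x^{\sigma_0-\sigma}$ in modulus. Therefore
\begin{equation}\label{B}
\Bigl|\frac{\zeta'}\zeta(s)+\sum_n\frac{\Lambda(n)\varpi(n)}{n^s}\Bigr|\le Bx^{\sigma_0-\sigma},\qquad B=\frac{qR}{\log t}+\frac{e^a}{35}.
\end{equation}

We now bound $R$. We have $\Re\,(s_0-1)^{-1}\le0$, $\abs{s_0/2+1}\le t$ and $\Re(s_0/2+1)\ge1$. Since $\log\pi>1$, \eqref{Had} gives $R\le\abs{\zeta'(s_0)/\zeta(s_0)}+\frac12\log t$. By \eqref{Mer1} and the inequality $\sum_p\log p/(p^2-p)<1$,
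\[
\sum_{n\le X}\Lambda(n)n^{-\sigma_0}\le e^a(8\ell+1).
\]
Taking $s=s_0$ in \eqref{B}, we find that $R\le e^a(8\ell+1)+B+\frac12\log t$. Hence
\[
B\Bigl(1-\frac q{\log3}\Bigr)\le q\Bigl(\frac{e^a(8\ell+1)}{\log3}+\frac12\Bigr)+\frac{e^a}{35}.
\]
As $\log x\ge40$ and $(8\ell+1)/\log x\le49/40$, this gives $B/\log x\le E(a)$. The lemma follows on integrating \eqref{B} horizontally from $s$ to $+\infty+it$.
\end{proof}

\begin{lemma}\label{lemPrime}
For $\sigma\ge\sigma_0$,
\[
\Re\sum_{n\ge2}\frac{\Lambda(n)\varpi(n)}{n^s\log n}\ge-\log(8.672\ell)-J(a)-0.0003,
\]
where
\[
J(a)=\min\Bigl\{e^a-1,\ \int_0^a\frac{e^v-1}v\,dv+\frac{e^a-1}{24}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We replace $\varpi(p^k)$ by $\varpi(p)$ for every $k\ge2$. This changes only terms with $p^k>x$. Since $\sigma-1/4>0.7$, the error is at most
\[
x^{-1/4}\sum_{n\ge2}\frac{n^{-1.4}}{1-2^{-0.7}}<e^{-10}\cdot2.5\cdot2.61<0.0003.
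\]
The real part of the new sum is
\[
-\sum_{p\le X}\varpi(p)\log\abs{1-p^{-s}}\ge-\sum_{p\le X}\log\Bigl(1+\frac1p\Bigr)-\sum_{p\le X}\frac{p^\delta-1}p,
\]
where $\delta=1-\sigma_0$. Since $\log X=8\ell>48$, \eqref{Mer3} shows that
\[
\prod_{p\le X}\Bigl(1+\frac1p\Bigr)\le1.0003\cdot\frac{6e^\gamma}{\pi^2}\cdot8\ell<8.672\ell.
\]

It remains to bound $\sum_{p\le X}\phi(\log p)(\log p)/p$, where $\phi(v)=(e^{\delta v}-1)/v$. This function is positive and increasing. By \eqref{Mer1} the sum is at most $8\ell\phi(8\ell)=e^a-1$. By partial summation and both inequalities in \eqref{Mer1}, it is also at most
\[
\int_0^{8\ell}\phi(v)\,dv+2\phi(8\ell)\le\int_0^a\frac{e^v-1}v\,dv+\frac{e^a-1}{24}.\qedhere
\]
\end{proof}

The remaining lemmas concern Theorem~\ref{Main2}, and do not use \eqref{QRH}. We begin by representing the constant $1$ in terms of Gauss sums.

\begin{lemma}\label{lemOne}
There are functions $h_{\xi,\psi}(s)$, indexed by $\xi,\psi\in\mathcal X$, that are $O(e^{-t^2/2})$ on each line $\sigma=\alpha>3/2$, and such that
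\[
1=\sum_{\xi,\psi\in\mathcal X}\xi(r)\int_{(\alpha)}h_{\xi,\psi}(s)N(r)^{(s-1)/2}\,\tilde g(r)D(r,s,\psi)\,ds
\]
for every squarefree primary $r$ and every $\alpha>3/2$.
\end{lemma}

\begin{proof}
The only pole of
\[
F(s)=(s-\tfrac23)e^{(s-1)^2}N(r)^{(s-1)/2}D^*(r,s,1)
\]
is at $4/3$. There $N(r)^{(s-1)/2}$ cancels the power of $N(r)$ in \eqref{Res}, so the residue is $c_1\overline{\tilde g(r)}$ with an absolute constant $c_1\ne0$. By the residue theorem,
\[
2\pi i\,c_1\overline{\tilde g(r)}=\int_{(\alpha)}\bigl(F(s)-F(2-s)\bigr)\,ds.
\]
By \eqref{FE},
\[
F(2-s)=(\tfrac43-s)e^{(s-1)^2}N(r)^{(s-1)/2}C(s)\sum_\psi P_\psi(r,s)D(r,s,\psi).
\]
Now expand $P_\psi(r,s)$ in the characters $\xi(r)$, and multiply by $\tilde g(r)/(2\pi ic_1)$. The identity follows because $\abs{\tilde g(r)}=1$. The decay holds because $C(s)$ and $P_\psi(r,s)$ are bounded on the line $\sigma=\alpha$.
\end{proof}

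\begin{lemma}\label{lemOpen}
For squarefree primary $r$ and $\sigma>3/2$,
\[
\tilde g(r)D(r,s,\psi)=\sum_{dn=r}N(d)^{3/2-2s}\sum_{(m,d)=1}\psi(md^2)\tilde g(mn)N(m)^{1/2-s}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a prime dividing $r$. Then $g(r,\pi)=0$, since it is a complete sum of a non-principal character. For $k\ge3$, the substitution $v\mapsto v+\pi^{k-2}j$ multiplies $g(r,\pi^k)$ by $\check e(rj/\pi^2)$. This differs from $1$ for some $j\in\OO$, because $\pi^2\nmid r$. Hence $g(r,\pi^k)=0$ unless $k=0$ or $k=2$.

By \eqref{g2}, the only moduli that contribute to $D(r,s,\psi)$ are therefore $c=md^2$ with $r=dn$ and $(m,r)=1$. For these we have
\[
g(r,d^2)=N(d)\sum_{v\bmod d}\overline{\leg vd}\check e\Bigl(\frac{nv}d\Bigr)=N(d)^{3/2}\leg nd\overline{\tilde g(d)}.
\]
By \eqref{g1}, \eqref{g2} and cubic reciprocity,
\[
g(r,md^2)=\leg dm^{4}\,\overline{\leg{dn}m}g(1,m)g(r,d^2)=\overline{\leg nm}g(1,m)g(r,d^2).
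\]
Applying \eqref{g3} to $\tilde g(dn)$ and to $\tilde g(mn)$, we obtain
\[
\tilde g(r)g(r,md^2)=N(d)^{3/2}N(m)^{1/2}\tilde g(mn).
\]
The condition $(m,n)=1$ may be dropped, since $\tilde g(mn)=0$ when it fails.
\end{proof}

Let $L_3(w,\nu)=\sum_{n\text{ primary}}\nu(n)N(n)^{-w}$. This is $L(w,\nu)$ without its Euler factor above $3$, so the two functions have the same zeros in $\Re w>0$.

\begin{lemma}\label{lemFormula}
If $\alpha>3/2$ and $\Re w>(\alpha+1)/2$, then
\begin{equation}\label{Formula}
\frac1{L_3(w,\nu)}=\sum_{\xi,\psi\in\mathcal X}\int_{(\alpha)}h_{\xi,\psi}(s)\,Z_{\nu\xi,\psi}\Bigl(w-\frac{s-1}2,s\Bigr)\,ds,
\end{equation}
where
\begin{equation}\label{Z}
Z_{\eta,\psi}(z,s)=\sum_d\frac{\mu(d)\eta(d)}{N(d)^{z+2s-3/2}}\sum_{f\mid d}\frac{\eta(f)}{N(f)^z}\sum_{(m,d)=1}\frac{\psi(md^2)G_{fm}(z,\eta)}{N(m)^{s-1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the identity in Lemma~\ref{lemOne} by $\mu(r)\nu(r)N(r)^{-w}$, sum over $r$, and insert Lemma~\ref{lemOpen}. Put $z=w-(s-1)/2$ and $\eta=\nu\xi$. As $\Re z>1$ and $\sigma>3/2$, all sums and integrals converge absolutely. We obtain \eqref{Formula} with $Z_{\eta,\psi}(z,s)$ replaced by
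\[
\sum_d\frac{\mu(d)\eta(d)}{N(d)^{z+2s-3/2}}\sum_{(m,d)=1}\frac{\psi(md^2)}{N(m)^{s-1/2}}\sum_{(n,d)=1}\frac{\mu(n)\eta(n)\tilde g(mn)}{N(n)^z}.
\]

Detect the condition $(n,d)=1$ by $\sum_{f\mid(n,d)}\mu(f)$, and write $n=fn'$. Since $\tilde g(fmn')$ vanishes unless $fn'$ is squarefree,
\[
\mu(f)\mu(fn')\tilde g(fmn')=\mu(n')\tilde g(fmn').
\]
The innermost sum is therefore $\sum_{f\mid d}\eta(f)N(f)^{-z}G_{fm}(z,\eta)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{secP1}

Lemmas~\ref{lemApprox} and~\ref{lemPrime} show that for $0<a\le2$,
\[
\frac1{\abs{\zeta(\sigma+it)}}\le8.672\,\ell\exp\bigl(E(a)+J(a)+0.0003\bigr),\qquad\sigma\ge1-\frac a{8\ell}.
\]

First take $a=2$. Then $q<0.1494$, and
\[
E(2)<\frac{0.1494\cdot330.1+0.212}{40\cdot0.864}<1.44,\qquad J(2)<3.685+0.267<3.96.
\]
Since $8.672e^{5.41}<2000$, this proves \eqref{wide}.

Now take $a=0.01$. Then $q<0.02042$, and
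\[
E(0.01)<\frac{0.02042\cdot45.56+0.029}{40\cdot0.981}<0.0245,\qquad J(0.01)<0.0101.
\]
Since $8.672e^{0.035}<9$, this proves \eqref{narrow}.\qed

\section{Proof of Theorem~\ref{Main2}}\label{secP2}

Fix $\varepsilon>0$, and put $\alpha=\kappa+1/2+2\varepsilon$, so that $\alpha>3/2$. Let $\eta=\nu\xi$ with $\xi\in\mathcal X$, and suppose that $\Re z\ge b+\varepsilon$. Summing \eqref{Hyp} over dyadic ranges shows that
\[
S(z):=\sum_k\frac{\abs{G_k(z,\eta)}}{N(k)^{\alpha-1/2}}\ll(1+\abs z)^A,
\]
and that the series converges locally uniformly.

When $\sigma=\alpha$, the sum over $m$ in \eqref{Z} is at most $N(f)^{\alpha-1/2}S(z)$ in modulus. Write $d=fd'$. As $\Re z>1/2$, we find that
\begin{align*}
\abs{Z_{\eta,\psi}(z,s)}&\le S(z)\sum_fN(f)^{1-\alpha-2\Re z}\sum_{d'}N(d')^{3/2-2\alpha-\Re z}\\
&\le\zeta_K(3/2)\zeta_K(2)S(z).
\end{align*}
Thus \eqref{Z} is holomorphic in $\Re z>b+\varepsilon$, and is $O((1+\abs z)^A)$ there, uniformly for $s$ on the line $\sigma=\alpha$.

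By the decay of $h_{\xi,\psi}$, the right side of \eqref{Formula} is then holomorphic for
\[
\Re w>b+\varepsilon+\frac{\alpha-1}2=b+\frac\kappa2-\frac14+2\varepsilon.
\]
It equals $1/L_3(w,\nu)$ for large $\Re w$. Hence $1/L_3(w,\nu)$ has no poles in this half-plane. Letting $\varepsilon\to0$ proves the first assertion.

For the second, take $\nu=1$, $b=1/2$ and $\kappa=1$. Since $\zeta_K(s)=\zeta(s)L(s,\chi_{-3})$ and $L(s,\chi_{-3})$ is entire, every zero of $\zeta$ is a zero of $\zeta_K$.\qed

\section{Future work}\label{secFuture}

Any case of $\mathrm H(b,\kappa)$ with $b+\kappa/2\le1.1248$, for the nine characters in $\mathcal X$, would improve the half-plane of \cite{XS} for $\zeta(s)$. For example, it would suffice to prove \eqref{Hyp} with $b=1/2$ and $\kappa=1.249$, or with $b=0.624$ and $\kappa=1$. We have not been able to prove any such case.

The Riemann hypothesis itself lies beyond Theorem~\ref{Main2}. Indeed, $G_m(z,\eta)\to\tilde g(m)$ uniformly in $m$ as $\Re z\to\infty$, so \eqref{Hyp} fails for every $\kappa<1$. To pass $3/4$ using \eqref{Formula} with $\Re z>1/2$, one would need cancellation in the sum over $m$ in \eqref{Z}.

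\end{document}
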